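\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-result}{Theorem~\ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}

\title{Homomorphisms into subshifts with the finite extension property by local repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group whose finitely generated subgroups have polynomial growth. Bland and McGoff proved that every aperiodic $G$-subshift admits a homomorphism into every nonempty $G$-subshift with the finite extension property. We give a one-page proof, in which a constant configuration is repaired ball by ball. It uses neither the doubling property nor Gromov's theorem. A second short argument, independent of the first, extends the theorem and its embedding corollary to groups of subexponential growth.
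\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be subshifts over a countable group $G$. A homomorphism from $X$ to $Y$ is a continuous map that commutes with the shift. Deciding whether one exists is a basic step in attempts to carry Krieger's embedding theorem \cite{krieger} beyond $G=\mathbb Z$. Lightwood's embedding theorem for $\mathbb Z^d$ \cite{lightwood1} takes a homomorphism as a hypothesis, and he constructed one when $d=2$, $X$ is aperiodic, and $Y$ is a square-filling mixing shift of finite type (SFT) \cite{lightwood2}. The same hypothesis appears in the following result.

\begin{theorem}[Bland \cite{bland}] \label{Thm:Bland}
Suppose that $G$ is countably infinite, amenable, and has the comparison property, that $X$ is a nonempty aperiodic $G$-subshift, and that $Y$ is a strongly irreducible $G$-SFT without a global period. If the topological entropies satisfy $h(X)<h(Y)$ and $X$ admits a homomorphism into $Y$, then $X$ embeds into $Y$.
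\end{theorem}

Bland and McGoff supplied the homomorphism for targets with the finite extension property (FEP), a condition introduced in \cite{bmp}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Bland and McGoff {\cite[Theorem~1.4]{bm}}] \label{Thm:Main}
Suppose that all finitely generated subgroups of the countable group $G$ have polynomial growth. Then every aperiodic $G$-subshift $X$ admits a homomorphism into every nonempty $G$-subshift $Y$ with the FEP.
\end{theorem}

The proof in \cite{bm} covers $G$ by balls and fills in a partial pattern in stages, first where one ball is near, then where two are near, and so on. The regions to be filled are indexed by sets of balls. One must show that they are separated and exhaust $G$, and one must choose extensions equivariantly over all their shapes. The number of stages is bounded through the doubling property, which is derived from Gromov's theorem \cite{gromov}.

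We work instead with configurations that are defined everywhere but may have \emph{defects}, that is, occurrences of forbidden patterns. The FEP allows us to clear a ball of defects while changing symbols only at defects. Such a repair can push the remaining defects by one unit, and only near that ball. We therefore repair the balls of a cover in turn. It does not matter how many steps this takes, because few of them affect any given site. Intersections of balls never have to be described, and a single block map performs every repair.

Three ingredients are shared with \cite{bm}. These are the greedy choice of centers, which is a standard marker construction (see \cite{krieger,dh} and \cite[Proposition~4.3]{bm}), the volume bound on the number of nearby centers \cite[Lemma~4.4]{bm}, and the idea that each use of the FEP costs a fixed margin. In related work, Poirier and Salo \cite{ps} obtain periodic points in FEP subshifts from a periodic form of asymptotic dimension, and Chandgotia and Thorat \cite{ct} construct finitely dependent processes on $\mathbb Z^d$-subshifts with the FEP.

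By counting defects, one can dispense with the cover and the volume bound as well. This gives a second proof of Theorem~\ref{Thm:Main}. It is somewhat longer than the first, but it also applies to groups of intermediate growth, for which we have not found the result in the literature.

\begin{theorem} \label{Thm:Subexp}
Theorem~\ref{Thm:Main} remains true when ``polynomial'' is replaced by ``subexponential.''
\end{theorem}

Here we use two known devices. One is ball growing, familiar from distributed computing \cite{aglp}; compare also the patching property of \cite{ps}, which holds under subexponential growth. The other is the exponentially weighted potential with which Conley and Tamuz \cite{conleytamuz}, following \cite{tt}, construct Borel unfriendly colorings. Their process converges pointwise. In ours the potential tends to zero at a uniform rate, so the process stops after a bounded time and defines a continuous map. As a consequence, \cite[Corollary~1.5]{bm} extends in the same way.

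\begin{corollary} \label{Cor:Embedding}
Suppose that all finitely generated subgroups of the countably infinite group $G$ have subexponential growth. Let $X$ and $Y$ be nonempty $G$-subshifts with $h(X)<h(Y)$. If $X$ is aperiodic, and $Y$ has the FEP and no global period, then $X$ embeds into $Y$.
\end{corollary}

Section~\ref{Sect:Background} fixes notation. Sections~\ref{Sect:Lemmas} and~\ref{Sect:Proof} contain the whole proof of Theorem~\ref{Thm:Main} and rely on no outside result. Theorem~\ref{Thm:Subexp} and Corollary~\ref{Cor:Embedding} are proved in Sections~\ref{Sect:Subexp} and~\ref{Sect:Cor}.

\section{Background and notation} \label{Sect:Background}

\subsection{Countable groups}

Given a finite set $K\subset G$ containing the identity $e$, put $B_0=\{e\}$ and $B_r=(K\cup K^{-1})^r$ for $r\geq1$. The distance $\rho(g,h)$ is the least $r$ with $g^{-1}h\in B_r$, or $\infty$ if there is none. Thus $gB_r$ is the ball of radius $r$ about $g$. The subgroup $\langle K\rangle$ has \emph{polynomial growth} if $|B_r|$ is bounded by a polynomial in $r$, and \emph{subexponential growth} if $|B_r|^{1/r}\to1$.

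\subsection{Symbolic dynamics}

For a finite alphabet $\A$, the group acts on the compact space $\A^G$ by $\sigma^gx(h)=x(g^{-1}h)$. A \emph{subshift} is a closed invariant subset. It is \emph{aperiodic} if none of its points is fixed by any $g\neq e$, and it has a \emph{global period} if some $g\neq e$ fixes all of its points. We write $x(S)$ for the restriction of $x$ to $S\subset G$, and $\mathcal L_S(X)=\{x(S):x\in X\}$. The translate of a pattern $u\in\A^S$ is the pattern $g\cdot u\in\A^{gS}$ with $(g\cdot u)(gs)=u(s)$. A \emph{sliding block code} computes its output at $g$ from the input on $gW$, for a fixed finite set $W$, by a translation-invariant rule. Such maps are homomorphisms, and they are closed under composition.

\begin{definition}
A subshift $Y\subset\A^G$ has the \emph{FEP} if there are a finite set $K\ni e$ and a set $\mathcal F\subset\A^K$ with the following two properties. First, $Y$ consists of those $y\in\A^G$ with $g^{-1}\cdot y(gK)\notin\mathcal F$ for all $g\in G$. Second, whenever $F\subset G$ and $w\in\A^{FK}$ satisfy $g^{-1}\cdot w(gK)\notin\mathcal F$ for all $g\in F$, we have $w(F)\in\mathcal L_F(Y)$.
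\end{definition}

From now on $X$ is an aperiodic subshift, $Y\subset\A^G$ is a nonempty subshift with the FEP, witnessed by $K$ and $\mathcal F$, and balls and distances refer to this $K$. The set of \emph{defects} of a configuration $y\in\A^G$ is
\[
D(y)=\{g\in G: g^{-1}\cdot y(gK)\in\mathcal F\}.
\]
Whether $g$ is a defect depends only on $y(gB_1)$, and $y\in Y$ exactly when $D(y)=\varnothing$. Taking $F=G\setminus D(y)$ in the definition gives the only form of the FEP that we need:
\begin{equation} \label{Eqn:FEP}
\text{every $y\in\A^G$ agrees outside $D(y)$ with some point of $Y$.}
\end{equation}

\section{Preliminary results} \label{Sect:Lemmas}

The first lemma is standard. It is the only place where aperiodicity is used.

\begin{lemma} \label{Lemma:Colors}
For every $m\geq1$ there are $n\geq 1$ and a sliding block code that assigns to each $x\in X$ a coloring of $G$ by $\{1,\dots,n\}$ in which distinct sites of the same color are at distance greater than $m$.
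\end{lemma}

\begin{proof}
For each $b\neq e$, the open sets $\{x: x(h)\neq x(bh)\}$, $h\in G$, cover $X$. By compactness there is a finite set $W$ such that $x(W)\neq\sigma^{b^{-1}}x(W)$ for all $x\in X$ and all $b\in B_m\setminus\{e\}$. Number the patterns in $\mathcal L_W(X)$, and color $g$ by the number of $\sigma^{g^{-1}}x(W)$. Then $g$ and $gb$ receive different colors for every such $b$.
\end{proof}

The second lemma provides the repair rule.

\begin{lemma} \label{Lemma:Repair}
For every $m\geq1$ there is a map $\Phi:\A^{B_{m+1}}\to\mathcal L_{B_m}(Y)$ such that, for all $y\in\A^G$, the patterns $\Phi(y(B_{m+1}))$ and $y(B_m)$ differ only at defects of $y$.
\end{lemma}

\begin{proof}
Extend $u\in\A^{B_{m+1}}$ to a configuration, let $z\in Y$ be given for it by \eqref{Eqn:FEP}, and put $\Phi(u)=z(B_m)$. This works because all extensions of $u$ have the same defects in $B_m$.
\end{proof}

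\section{Proof of Theorem \ref{Thm:Main}} \label{Sect:Proof}

We recall the statement.

\begin{main-result}
Suppose that all finitely generated subgroups of the countable group $G$ have polynomial growth. Then every aperiodic $G$-subshift $X$ admits a homomorphism into every nonempty $G$-subshift $Y$ with the FEP.
\end{main-result}

Choose $r\geq1$ with
\begin{equation} \label{Eqn:Scale}
|B_{7r}|\leq r|B_r|.
\end{equation}
Such an $r$ exists, since otherwise $|B_{7^j}|\geq7^{j(j-1)/2}$ for all $j$, contrary to polynomial growth. Take the coloring from Lemma~\ref{Lemma:Colors} with $m=8r$, and the map $\Phi$ from Lemma~\ref{Lemma:Repair} with $m=4r$.

\subsection{The construction}

Let $x\in X$, and let $y_0\in\A^G$ be a fixed constant configuration. For $i=1,\dots,n$ in turn, call a site $c$ of color $i$ a \emph{center} if $cB_{2r}$ contains no center of smaller color. Obtain $y_i$ from $y_{i-1}$ by writing the pattern
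\[
c\cdot\Phi\bigl(c^{-1}\cdot y_{i-1}(cB_{4r+1})\bigr)
\]
on $cB_{4r}$, for every center $c$ of color $i$. These balls are disjoint, so $y_i$ is well defined. By Lemma~\ref{Lemma:Repair}:
\begin{itemize}
\item[(a)] $y_i$ differs from $y_{i-1}$ only at defects of $y_{i-1}$ that lie within distance $4r$ of a center of color $i$;
\item[(b)] $y_i$ has no defect in $cB_{3r}$ when $c$ is a center of color $i$.
\end{itemize}
Each of the $n$ steps applies a local, translation-invariant rule to the colors, the earlier centers, and the current configuration. Hence $\phi(x)=y_n$ defines a sliding block code $\phi:X\to\A^G$.

\subsection{No defect survives}

Fix $g\in G$. Distinct centers are more than $2r$ apart, so the balls of radius $r$ about them are disjoint. By \eqref{Eqn:Scale}, the ball $gB_{6r}$ therefore contains at most $r$ centers.

By the rule for choosing centers, some center lies in $gB_{2r}$. If its color is $j$, then by (b) the configuration $y_j$ has no defect in $gB_r$. Now let $i>j$, and suppose that $y_{i-1}$ has no defect in $gB_s$, where $0\leq s\leq r$. There are two cases.
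\begin{itemize}
\item If $gB_{6r}$ contains no center of color $i$, then by (a) no symbol changes in $gB_{2r}\supset gB_{s+1}$. So $y_i$ has no defect in $gB_s$.
\item Otherwise, (a) still shows that no symbol changes in $gB_s$. So $y_i$ has no defect in $gB_{s-1}$, provided $s\geq1$.
\end{itemize}
The radius $s$ starts at $r$ and the second case occurs at most $r$ times, so the proviso always holds and $g$ is not a defect of $y_n$. Since $g$ was arbitrary, $\phi(x)\in Y$. \qed

\section{Proof of Theorem \ref{Thm:Subexp}} \label{Sect:Subexp}

We now assume only that $|B_r|^{1/r}\to1$. The plan is to repair at every defect, repeatedly, in a way that lowers the number of defects. Of the two previous sections we use only Lemma~\ref{Lemma:Colors}.

\begin{lemma} \label{Lemma:Improve}
There is $R\geq1$ with the following property. If $e\in D(y)$, then some $y'\in\A^G$ agrees with $y$ outside $B_{R-1}$ and has fewer defects in $B_R$ than $y$ does.
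\end{lemma}

\begin{proof}
Let $k=|B_1|$, choose $j\geq1$ with $|B_{2j}|<(1+1/k)^j$, and put $R=2j+1$. Write $N(r)=|D(y)\cap B_r|$. Since $N(0)=1$ and $N(2j)<(1+1/k)^j$, some $r\in\{2,4,\dots,2j\}$ satisfies $N(r)<(1+1/k)N(r-2)$. In other words, the set $E=D(y)\cap(B_r\setminus B_{r-2})$ satisfies $k|E|<N(r-2)$.

Take $z\in Y$ as in \eqref{Eqn:FEP}, and let $y'$ equal $z$ on $B_r$ and $y$ elsewhere. Then $y'$ differs from $y$ only on $D(y)\cap B_r$. Let $g\in D(y')$. As $z$ has no defects, $g\notin B_{r-1}$, and so $gK$ misses $B_{r-2}$. Thus either $gK$ meets $E$, or $y'(gK)=y(gK)$. This shows that
\[
D(y')\subset EB_1\cup\bigl(D(y)\setminus B_{r-2}\bigr),
\]
and therefore $|D(y')\cap B_R|\leq k|E|+N(R)-N(r-2)<N(R)$.
\end{proof}

\subsection{The construction}

The defects in $B_R$ are determined by the pattern on $B_{R+1}$, so we may choose $y'(B_{R-1})$ as a function of $y(B_{R+1})$. Translating this rule defines a \emph{repair} at any defect $c$. It reads $cB_{R+1}$, rewrites $cB_{R-1}$, lowers the number of defects in $cB_R$, and leaves the defects outside $cB_R$ unchanged.

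Given $x\in X$, color $G$ by Lemma~\ref{Lemma:Colors} with $m=2R$. \emph{Step $i$} repairs all current defects of color $i$ at once. For distinct sites $c,c'$ of that color we have $cB_R\cap c'B_R=\varnothing$ and $cB_{R+1}\cap c'B_{R-1}=\varnothing$, so these repairs do not interact. A \emph{sweep} consists of steps $1,\dots,n$. Let $\phi_t(x)$ be the result of $t$ sweeps applied to a fixed constant configuration. Each $\phi_t:X\to\A^G$ is a sliding block code.

\subsection{The weight of the defects}

Let $p=|B_R|$, and choose $\lambda\in(0,1)$ with $\lambda^{-R}\leq1+1/(2p)$. Define a measure on $G$ by $\mu(g)=\lambda^{\rho(e,g)}$, where $\lambda^\infty=0$. Subexponential growth gives $\mu(G)<\infty$, and the choice of $\lambda$ gives
\begin{equation} \label{Eqn:Flat}
|\mu(h)-\mu(c)|\leq\frac{\mu(c)}{2p}\qquad\text{whenever }h\in cB_R.
\end{equation}
Consider a repair at $c$. If every site of $cB_R$ had weight $\mu(c)$, the weight of the defect set would drop by at least $\mu(c)$. By \eqref{Eqn:Flat}, the error in this approximation is at most $\mu(c)/2$. So the weight drops by at least $\mu(c)/2$.

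Suppose that a sweep turns $y$ into $y^*$, and let $C$ be the set of sites at which it makes repairs. Summing over the repairs gives
\[
\mu(D(y^*))\leq\mu(D(y))-\tfrac12\mu(C).
\]
A site outside $CB_R$ is a defect either throughout the sweep or at no time during it. In the first case it would be repaired at the step of its color, and so would lie in $C$. Hence $D(y^*)\subset CB_R$, and \eqref{Eqn:Flat} yields $\mu(D(y^*))\leq2p\,\mu(C)$. Together, the two estimates give
\[
\Bigl(1+\frac1{4p}\Bigr)\mu(D(y^*))\leq\mu(D(y)).
\]
Choose $t$ with $(1+1/(4p))^t>\mu(G)$. Then $\mu(D(\phi_t(x)))<1=\mu(e)$ for every $x\in X$, so $e$ is never a defect of $\phi_t(x)$. Since $\phi_t$ commutes with the shift, neither is any other site. Thus $\phi_t(X)\subset Y$. \qed

\section{Proof of Corollary \ref{Cor:Embedding}} \label{Sect:Cor}

As in \cite{bm}, we verify the hypotheses of Theorem~\ref{Thm:Bland}. A countable group whose finitely generated subgroups have subexponential growth is amenable and has the comparison property \cite[Section~6]{dz}. Theorem~\ref{Thm:Subexp} provides a homomorphism $X\to Y$, and $Y$ is an SFT by definition.

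It remains to check strong irreducibility (see also \cite[Proposition~3.2]{bm}). Let $y_1,y_2\in Y$, and let $E,F\subset G$ satisfy $EB_2\cap F=\varnothing$. The configuration equal to $y_1$ on $EB_1$ and to $y_2$ elsewhere has no defect in $E\cup F$. By \eqref{Eqn:FEP}, some point of $Y$ agrees with $y_1$ on $E$ and with $y_2$ on $F$, as required. \qed

\end{document}
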